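\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathscr L}
\newcommand{\MM}{\mathscr M}
\newcommand{\OO}{\mathcal O}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A sharp Tikhonov-type theorem]{A Tikhonov-type theorem for Ole\u{\i}nik--Radkevi\v{c} operators with time-dependent coefficients:\\ the sharp modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35H10; 35K65; 35J70; 31D05; 60J60}
\keywords{Dirichlet problem, Boundary regularity, Hypoelliptic operators, Freezing of coefficients, Hitting probabilities}

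\begin{document}

\begin{abstract}
We study an evolution operator
$$\LL=\dive(A(x,t)\nabla)+\langle b(x,t),\nabla\rangle-\de_t$$
which, near $z_0=(x_0,t_0)$, is modelled on a stationary operator $\LL_0$ of Ole\u{\i}nik--Radkevi\v{c} type. Let $\omega(r)$ bound the relative difference of the two principal parts within distance $r$ of $z_0$.

We prove that, if $\omega(r)=O(1/\log\log(1/r))$, then $z_0$ is $\LL$-regular for a cylinder $\Omega\times]0,T[$ exactly when $x_0$ is $\LL_0$-regular for $\Omega$. For every other modulus $\omega$ both implications fail. No rank condition is needed if the principal parts coincide.

The proof gives a freezing principle and a Landis-type test in arbitrary bounded open sets. We apply our results to degenerate Ornstein--Uhlenbeck operators with variable coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an open subset of $\R^N$, $N\ge2$. We deal with a stationary operator
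\begin{equation}
\LL_0:=\dive(A_0(x)\nabla)+\langle b_0(x),\nabla\rangle
\end{equation}
in $X$, and with an evolution operator in $X\times\R$ whose coefficients may depend on time,
\begin{equation}
\LL:=\dive(A(x,t)\nabla)+\langle b(x,t),\nabla\rangle-\de_t .
\end{equation}
For symmetric matrices, $|S|\le R$ stands for $-R\le S\le R$. A \emph{modulus} is a continuous nondecreasing function $\omega$ on $[0,\infty[$ with $\omega(0)=0$. We fix $z_0=(x_0,t_0)$ and use the following hypotheses.

\begin{itemize}
\item[(H1)] The matrices $A_0$ and $A$ are symmetric and nonnegative, and $\inf_X(A_0)_{11}>0$. All the coefficients, and their $x$-derivatives of every order, are continuous in $(x,t)$.
\item[(H2)] Setting $X_i=\sum_j(A_0)_{ij}\de_{x_j}$ and $X_0=\langle b_0,\nabla\rangle$, we have
$$\operatorname{rank}\operatorname{Lie}\{X_1,\dots,X_N,X_0-\de_t\}(z_0)=N+1.$$
\item[(H3)] There are a modulus $\omega$ and a constant $C$ such that, for $z=(x,t)$ near $z_0$ and $\xi\in\R^N$,
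$$|A(z)-A_0(x)|\le\omega(|z-z_0|)\,A_0(x),\qquad \langle b(z)-b_0(x),\xi\rangle^2\le C\langle A_0(x)\xi,\xi\rangle .$$
\end{itemize}
In the typical case $A_0=A(\cdot,t_0)$ and $b_0=b(\cdot,t_0)$. The operators need not be sums of squares, and no group invariance is assumed.

Let $\Omega\subset\subset X$ and $\OO\subset\subset X\times\R$ be open. For continuous data $\varphi$ and $\psi$, the problems
$$\begin{cases}\LL_0u=0\ \text{ in }\Omega,\\ u|_{\de\Omega}=\varphi,\end{cases}
\qquad\qquad
\begin{cases}\LL v=0\ \text{ in }\OO,\\ v|_{\de\OO}=\psi\end{cases}$$
have generalized solutions $H^\Omega_\varphi$ and $K^\OO_\psi$. These are the Perron--Wiener solutions whenever the operators generate harmonic spaces (see Section 2). The point $x_0\in\de\Omega$ is \emph{$\LL_0$-regular} if $H^\Omega_\varphi(x)\to\varphi(x_0)$ as $x\to x_0$, for every $\varphi$. The \emph{$\LL$-regularity} of $z_0\in\de\OO$ is defined likewise.

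Our main result is the following.

\begin{theorem}\label{main}
Let $\Omega\subset\subset X$ be open, $x_0\in\de\Omega$, $0<t_0<T$ and $\OO:=\Omega\times]0,T[$.
\begin{itemize}
\item[$(i)$] Assume {\rm(H1)--(H3)}, with
\begin{equation}\label{loglog}
\limsup_{r\to0}\ \omega(r)\log\log\frac1r<\infty .
\end{equation}
Then $z_0$ is $\LL$-regular for $\OO$ if and only if $x_0$ is $\LL_0$-regular for $\Omega$. If $A=A_0$ near $z_0$, hypothesis {\rm(H2)} can be omitted.
\item[$(ii)$] For every modulus $\omega$ violating \eqref{loglog}, each of the two implications fails for some $\Omega\subset\R^2$ and some $\LL_0,\LL$ satisfying {\rm(H1)--(H3)}.
\end{itemize}
\end{theorem}

Part $(i)$ comes from a statement about arbitrary open sets.

\begin{theorem}\label{general}
Assume {\rm(H1)--(H3)} and \eqref{loglog}. Let $\OO\subset\subset X\times\R$ be open and $z_0\in\de\OO$. Let $\pi_k$ be the probability that the diffusion generated by $\LL_0-\de_t$, started at $z_0$, meets the set
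$$\Big\{(x,t)\notin\OO\ :\ \frac1{(k+1)!}\le t_0-t\le\frac1{k!}\Big\}.$$
Then
$$z_0\text{ is $\LL$-regular}\iff z_0\text{ is $(\LL_0-\de_t)$-regular}\iff\sum_k\pi_k=\infty .$$
\end{theorem}

For the heat operator, the equivalence in Theorem \ref{main} goes back to Tikhonov \cite{T}. Uniformly parabolic operators were treated by Chan and Young \cite{CY} and by Arendt \cite{Ar}, and recently by Jung, Kim and Lee \cite{JKL}, who allow measurable coefficients and certain moving domains. We refer to \cite{KL} for the $p$-Laplacian and to \cite{Ne} for abstract harmonic spaces. Our starting point is the theorem of Kogoj \cite{K}, which is the case $\LL=\LL_0-\de_t$ under a rank condition in $\R^N$. It is contained in the last assertion of $(i)$.\footnote{The proof in \cite{K} uses the hypoellipticity of $\LL_0-\de_t$. This follows, near $z_0$, from (H2), but not from the rank condition in $\R^N$: the operator $\de_{x_1}^2+\de_{x_2}-\de_t$ annihilates every function of $x_2+t$.} Part $(ii)$ shows that, in contrast with the uniformly parabolic case, degenerate operators require some continuity in time.

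Freezing principles like Theorem \ref{general} are known for uniformly parabolic operators with smooth or Dini-type coefficients: see Mamedov \cite{Ma}, Garofalo and Lanconelli \cite{GL}, and the related papers \cite{FGL,Mi}. The closest degenerate result we know is due to Garofalo \cite{G}. He proves Wiener's criterion for Kolmogorov operators with constant coefficients, and announces the freezing principle for Kolmogorov operators with smooth diffusion coefficients. The series in Theorem \ref{general} is in the spirit of Landis' test \cite{La} and of its degenerate versions \cite{KLT,TU}, with time slabs in place of level sets of a fundamental solution.

We point out two limits of our results. The coefficients are smooth in $x$, so the uniformly parabolic theorems with rough coefficients are not recovered. Moreover, when $A\neq A_0$, we do not know whether the rank condition in $\R^N$ could replace (H2).

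The plan is the following. In Section 2 we describe regularity through exit times, settle the case $A=A_0$, and rescale the operators at $z_0$. Section 3 contains our main tool, an inequality between the hitting probabilities of two diffusions, together with two further lemmas. The theorems are proved in Section 4. Section 5 concerns Ornstein--Uhlenbeck operators.

\section{$\LL_0$-regular and $\LL$-regular points}

\subsection{The generalized solutions}
Only bounded sets are involved. We may therefore cut off the coefficients away from them, and suppose that they are globally defined and bounded with all their $x$-derivatives. Then $A^{1/2}$ is Lipschitz continuous in $x$, and $\LL$ generates a unique diffusion $Z_s=(\mathbf x_s,t-s)$, $s\ge0$, starting at $z=(x,t)$. It is a strong Markov process, and its law $\PP_z$ is weakly continuous in $z$ (see \cite[Chapters 5 and 6]{SV}). Doob's inequality gives
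\begin{equation}\label{doob}
\EE_z\sup_{s'\le s}|Z_{s'}-z|^2\le Cs,\qquad 0\le s\le1,
\end{equation}
where $C$ depends only on $N$ and on bounds for $A$, $\nabla A$ and $b$. A superscript $0$ will refer to $\LL_0-\de_t$. In that case $\mathbf x_s$ is the diffusion generated by $\LL_0$.

Let $\tau_\OO=\inf\{s>0:Z_s\notin\OO\}$ and $\tau_\Omega=\inf\{s>0:\mathbf x_s\notin\Omega\}$. We have
\begin{equation}\label{lyap}
\LL(-t)=1,\qquad \LL_0(Ce^{\lambda x_1})\ge1\ \text{ in }\Omega
\end{equation}
for large $\lambda$ and $C$, so these times have finite mean. We set
$$K^\OO_\psi(z):=\EE_z\,\psi(Z_{\tau_\OO}),\qquad H^\Omega_\varphi(x):=\EE^0_x\,\varphi(\mathbf x_{\tau_\Omega}).$$

This classical definition needs no hypoellipticity. It gives the Perron--Wiener solution whenever the smooth solutions form a $\sigma^*$-harmonic space, which is the framework of \cite{K}. Indeed, in that case It\^o's formula shows that $u(z)\ge\EE_zu(Z_{\tau_V})$ if $u$ is superharmonic in $\OO$ and $V\subset\subset\OO$ is a regular set containing $z$. Take locally finite open covers $V_j'\subset\subset V_j\subset\subset\OO$ of $\OO$, with $V_j$ regular. From a point of $V_j'$ run the process until it leaves $V_j$, and repeat. The resulting stopping times increase to $\tau_\OO$. By Fatou's lemma, every upper function of $\psi$ lies above $K^\OO_\psi$. Likewise every lower function lies below it. The same argument applies to $\LL_0$.

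\begin{lemma}\label{exit}
Assume {\rm(H1)}. The point $z_0\in\de\OO$ is $\LL$-regular if and only if
\begin{equation}\label{reg}
\lim_{\OO\ni z\to z_0}\PP_z(\tau_\OO>\eps)=0\qquad\forall\,\eps>0 .
\end{equation}
The same holds for $\LL_0$, $\Omega$ and $x_0$. Regularity depends only on the coefficients near $z_0$ and, under {\rm(H3)}, it is unchanged if $b$ is replaced by $b_0$.
\end{lemma}

\begin{proof}
By \eqref{doob}, condition \eqref{reg} makes the exit point converge to $z_0$ in probability, so $z_0$ is regular. Conversely, let $z_0$ be regular and let $g$ be the function in \eqref{lyap}. It\^o's formula gives $\EE_z\tau_\OO\le K^\OO_g(z)-g(z)\to0$. The stationary case is identical.

It is enough to check \eqref{reg} up to an error $O(\eps)$, since $\PP_z(\tau_\OO>\eps)$ decreases in $\eps$. By \eqref{doob} we may thus stop the process when it leaves a small neighbourhood of $z_0$. There (H3) gives $A_0\le2A$, hence $b-b_0=A^{1/2}\gamma$ with $\gamma$ bounded and Borel. By Girsanov's theorem, up to time $1$ the stopped laws with drifts $b$ and $b_0$ have mutual densities which are bounded in $L^2$, uniformly in $z$. So \eqref{reg} holds for both or for neither.
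\end{proof}

\subsection{The case of equal principal parts}
The next argument is the familiar probabilistic explanation of Tikhonov's theorem.

\begin{proposition}\label{auto}
Assume {\rm(H1)}, {\rm(H3)} and $A=A_0$ near $z_0$. Let $x_0\in\de\Omega$ and $0<t_0<T$. Then $z_0$ is $\LL$-regular for $\OO=\Omega\times]0,T[$ if and only if $x_0$ is $\LL_0$-regular for $\Omega$.
\end{proposition}

\begin{proof}
By Lemma \ref{exit} we may take $\LL=\LL_0-\de_t$. For the process started at $(x,t)\in\OO$ we then have $\tau_\OO=\min\{\tau_\Omega,t\}$. As $t_0>0$, the two versions of \eqref{reg} are equivalent.
\end{proof}

\subsection{The rescaled operators}\label{resc}
Here and in Section 3 we assume (H1)--(H3), with an arbitrary modulus, and $b=b_0$. We take $x_0=0$ and use the variable $s=t_0-t$.

We shall make changes of variables $(x,s)\mapsto(y,s)$ which fix the origin, are polynomial with polynomial inverse, and have constant Jacobian. They turn $\LL_0-\de_t$ and $\LL$ into
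$$\MM=\dive(a\nabla)+Y_0,\qquad \MM'=\dive(a'\nabla)+Y_0,\qquad Y_0=\langle\beta,\nabla\rangle+\de_s,$$
where $a$ and $\beta$ are smooth in $(y,s)$, and $|a'-a|\le\omega(C|(y,s)|)\,a$ near the origin. The fields $Y_i=\sum_ja_{ij}\de_{y_j}$, $1\le i\le N$, are obtained from $X_1,\dots,X_N$ by an invertible smooth matrix. Hence the commutators of $Y_0,\dots,Y_N$ of length at most $\ell$ span $\R^{N+1}$ at the origin, with $\ell$ independent of the coordinates.

Given positive integer weights $w_1,\dots,w_N$, we put
$$\delta_\rho(y,s)=(\rho^{w_1}y_1,\dots,\rho^{w_N}y_N,\rho^2s),$$
$$a^\rho_{ij}=\rho^{2-w_i-w_j}\,a_{ij}\circ\delta_\rho,\qquad \beta_i^\rho=\rho^{2-w_i}\,\beta_i\circ\delta_\rho ,$$
and we define $(a')^\rho$ in the same way. The following lemma adapts to our operators the homogeneous approximation of vector fields (see \cite{Be}).

\begin{lemma}\label{homog}
The coordinates and the weights can be chosen so that, as $\rho\to0$, $a^\rho$ and $\beta^\rho$ converge in $C^\infty_{\rm loc}$ to coefficients $\hat a$ and $\hat\beta$ whose vector fields $\hat Y_0,\dots,\hat Y_N$ generate a Lie algebra of rank $N+1$ at every point.
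\end{lemma}

\begin{proof}
We say that a smooth function $f$ has order $\ge d$ if $f\circ\delta_\rho=O(\rho^d)$ on compact sets. Equivalently, its Taylor series contains no monomial of weighted degree less than $d$. Suppose that
\begin{equation}\label{adm}
a_{ij}\text{ has order }\ge w_i+w_j-2,\qquad \beta_i\text{ has order }\ge w_i-2 .
\end{equation}
Then the limits exist, they are homogeneous polynomials of these degrees, and $\hat a\ge0$. Let $\mathcal V$ be the value at the origin of $\operatorname{Lie}\{\hat Y_0,\dots,\hat Y_N\}$. By homogeneity, it is enough to achieve $\mathcal V=\R^{N+1}$.

We say that we are at \emph{stage $n$} if \eqref{adm} holds and $y=(y',y'')$, where:
\begin{itemize}
\item[--] the variables $y'$ have weights less than $n$;
\item[--] the group $y''$ is not empty and its variables have weight $n$;
\item[--] $\mathcal V$ projects onto the $(y',s)$-space.
\end{itemize}
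The original coordinates, with all weights $1$, are at stage $1$. At stage $n$ each $Y_i$ lowers orders by at most $2$, while some commutator of length at most $\ell$, applied to a coordinate of $y''$, does not vanish at the origin. Hence $n\le2\ell$. It therefore suffices to pass from stage $n$ to stage $n+1$ when $\mathcal V\ne\R^{N+1}$.

At stage $n$ the entries of $\hat a$ have degree less than $2n$, so $\hat a$ is affine in $y''$. Being nonnegative, it is independent of $y''$. So is $\hat\beta$, whose entries have degree less than $n$.

After a linear change we can write $y''=(u,v)$, with $v$ not empty, so that $\mathcal V$ is a graph over the $(y',u,s)$-space. By Nagano's theorem \cite{Na}, a Lie algebra of analytic vector fields has through each point a unique germ of analytic integral manifold. Ours, at the origin, has tangent space $\mathcal V$, so it is a graph $v=Q(y',u,s)$. By uniqueness it is invariant under dilations, hence $Q$ is a homogeneous polynomial map of degree $n$. We replace $v$ by $v-Q$. This change commutes with $\delta_\rho$, so we are still at stage $n$, and the manifold is now $\{v=0\}$. The $v$-components of the fields $\hat Y_i$ vanish on it and do not depend on $v$. Thus they vanish identically.

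Let $i$ be the index of a variable in $v$. We have just seen that $\beta_i$ has order $\ge n-1$ and $a_{ii}$ has order $\ge2n-1$. The part of $a_{ii}$ of degree $2n-1$ is nonnegative, and it changes sign under $y_j\mapsto(-1)^{w_j}y_j$. So it is zero, and $a_{ii}$ has order $\ge2n$.

We now raise the weight of $v$ to $n+1$, which does not decrease any order. Then \eqref{adm} holds for $\beta$ and for the diagonal of $a$. It holds for the other entries because $a_{ij}^2\le a_{ii}a_{jj}$. Finally, $\hat Y_0$ and the fields $\hat Y_i$ indexed by $(y',u)$ have the same $(y',u,s)$-components as before, and these do not depend on $v$. Hence the new $\mathcal V$ projects onto the $(y',u,s)$-space, and we are at stage $n+1$.
\end{proof}

We fix these coordinates and transplant the rescaled operators to the torus $\T=(\R/6\mathbb Z)^N$. Take $\chi\in C_0^\infty(\{|y|<2\})$ with $0\le\chi\le1$ and $\{\chi=1\}=\{|y|\le1\}$. On $\T\times[-3,3]$ let
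$$a_\rho=\chi a^\rho+(1-\chi)I,\qquad a'_\rho=\chi(a')^\rho+(1-\chi)I,\qquad\beta_\rho=\chi\beta^\rho,$$
and let $\MM_\rho$ and $\MM_\rho'$ be the corresponding operators. For small $\rho$ they have the following properties.
\begin{itemize}
\item[$(a)$] The coefficients of $\MM_\rho$ converge in $C^\infty$ to those of an operator satisfying the rank condition at every point. Indeed, the limit matrix is positive definite where $\chi<1$, and elsewhere Lemma \ref{homog} applies.
\item[$(b)$] We have $|a_\rho'-a_\rho|\le\omega_\rho\,a_\rho$, where $\omega_\rho:=\omega(C\rho)$.
\item[$(c)$] Both diffusions satisfy \eqref{doob} uniformly in $\rho$. Indeed, $(a')^\rho$ is uniformly bounded for $|y|\le2$ by (H3), and so are its $y$-derivatives of order $2\max w_i$, by the chain rule. Its first derivatives are then bounded by interpolation.
\item[$(d)$] Until it leaves $\{|y|<1\}$, the $\MM_\rho'$-diffusion has the law of $\delta_\rho^{-1}Z_{\rho^2s}$ under $\PP$. The same holds for $\MM_\rho$ and $\PP^0$.
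\end{itemize}

\section{Three preliminary results}

Diffusions with different principal parts have, in general, mutually singular laws. Our first lemma shows that their hitting probabilities can nevertheless be compared, uniformly in the target and without any rank condition. Its form recalls Wang's Harnack inequality with powers \cite{W}. Entropy estimates between transition probabilities with different diffusion matrices can be found in \cite{BRS}.

\begin{lemma}\label{key}
Let $a,a'\ge0$ and $\beta$ be coefficients on $\T\times[\sigma,1]$, $0\le\sigma<1$, with the regularity in {\rm(H1)}. Suppose that $|\dive\beta|\le\kappa$ and that, for a real number $n\ge3$,
$$|a'-a|\le\frac{a}{5n}.$$
Start the diffusions with coefficients $(a,\beta)$ and $(a',\beta)$ at time $\sigma$ from the same probability density $f\in L^2(\T)$. Let $h$ and $h'$ be their probabilities of meeting a compact set $F\subseteq\T\times[\sigma,1]$. Then
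$$h'\le\big(Cn\|f\|_2^2\big)^{1/n}\,h^{1-2/n},\qquad C=C(N,\kappa).$$
\end{lemma}

\begin{proof}
By approximation we may take $f$ smooth and positive. Fix $0<\eps<1$ and a smooth function $V\ge0$, and solve
\begin{align*}
\de_sp&=\dive(a\nabla p-\beta p),& p(\sigma)&=f,\\
\de_sq&=\dive(a\nabla q-\beta q)+V(p-q),& q(\sigma)&=\eps f .
\end{align*}
Define $p'$ and $q'$ in the same way with $a'$. By Ole\u{\i}nik's estimates for the degenerate Cauchy problem \cite[Section 3.2]{SV}, the solutions exist and are $C^\infty$ in $y$ and $C^1$ in $s$. The maximum principle and the Feynman--Kac formula, applied to $p-q$, give
\begin{equation}\label{FK}
0<\eps p\le q\le p,\qquad \int_\T q(1)=1-(1-\eps)\,\EE\exp\Big(-\int_\sigma^1V\,ds\Big),
\end{equation}
where $V$ is evaluated along the path. The same holds for $p'$ and $q'$. We put $m=n-2$ and
$$\Phi(u,v)=u^nv^{-m},\qquad \Phi_p=\Phi(p',p),\qquad\Phi_q=\Phi(q',q).$$
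The function $\Phi$ is convex for $u,v>0$, since $n\ge m+1$.

\smallskip
\emph{Step 1: the equation for $\Phi$.} Let $(u,v)$ be either $(p',p)$ or $(q',q)$, and write
$$\xi=\nabla\log u,\quad\eta=\nabla\log v,\quad\theta=n\xi-m\eta,\quad j=n(a'-a)\xi,\quad|\zeta|_a^2=\langle a\zeta,\zeta\rangle.$$
Then $\nabla\Phi=\Phi\theta$, and the equations for $\log u$ and $\log v$ give
\begin{equation}\label{Phi}
\de_s\Phi=\dive\big(\Phi(a\theta+j-\beta)\big)-\Phi\,(D+\dive\beta)+S .
\end{equation}
Here $S=0$ for the first pair, and $S=V\big((p'-q')\de_u\Phi+(p-q)\de_v\Phi\big)$ for the second. Moreover $D=D_0+\langle j,\theta-\xi\rangle$, with
$$D_0=|\theta|_a^2-n|\xi|_a^2+m|\eta|_a^2=\frac12|\theta|_a^2+\frac{2n}m\Big|\xi-\frac\theta2\Big|_a^2 .$$
The last identity and the hypothesis on $a'$ yield
\begin{equation}\label{D}
|\xi|_a^2\le D_0,\qquad|\theta|_a^2\le2D_0,\qquad|\langle j,\zeta\rangle|\le\tfrac15|\xi|_a|\zeta|_a\quad\forall\,\zeta\in\R^N .
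\end{equation}
Since $(1+\sqrt2)/5<1/2$, it follows that $D\ge D_0/2\ge0$.

\smallskip
\emph{Step 2: the pair $(p',p)$.} The function $g=1-q'/p'$ takes values in $[0,1]$ and solves
$$\de_sg=\dive(a'\nabla g)+\langle2a'\xi-\beta,\nabla g\rangle-Vg,\qquad\xi=\nabla\log p'.$$
Let $\phi=200+g+g^2$. Using \eqref{Phi} and integrating by parts, we get
\begin{multline*}
\frac d{ds}\int_\T\Phi_p\phi=\int_\T\Phi_p\Big[-\phi\,(D+\dive\beta)-2\langle a'\nabla g,\nabla g\rangle\\
+(1+2g)\langle2a'\xi-a'\theta-a\theta-j,\nabla g\rangle-(1+2g)Vg\Big].
\end{multline*}
By \eqref{D} and $a'\le\frac{16}{15}a$, the third term in the bracket is at most
$$18\sqrt{D_0}\,|\nabla g|_a\le81D_0+|\nabla g|_a^2\le\phi D+2\langle a'\nabla g,\nabla g\rangle .$$
Hence $\frac d{ds}\int\Phi_p\phi\le\kappa\int\Phi_p\phi-\int Vg\Phi_p$. Since $\Phi_p(\sigma)=f^2$, we obtain
\begin{equation}\label{source}
\int_\sigma^1\!\!\int_\T Vg\,\Phi_p\le202\,e^\kappa\|f\|_2^2 .
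\end{equation}

\smallskip
\emph{Step 3: the pair $(q',q)$.} By convexity, $S\le V(\Phi_p-\Phi_q)$. As $q\le p$, we also have $\Phi_q\ge(1-g)^n\Phi_p\ge(1-ng)\Phi_p$. Therefore $S\le nVg\Phi_p$. Integrating \eqref{Phi}, and using \eqref{source} and $\Phi_q(\sigma)=\eps^2f^2$, we find
$$\int_\T\Phi_q(1)\le Cn\|f\|_2^2,$$
with $C$ independent of $V$ and $\eps$. Since $q'=\Phi_q^{1/n}q^{m/n}$, H\"older's inequality gives
$$\int_\T q'(1)\le\big(Cn|\T|\,\|f\|_2^2\big)^{1/n}\Big(\int_\T q(1)\Big)^{1-2/n}.$$
We let $\eps\to0$ and take $V=\lambda V_0$, where $U=\{V_0>0\}$ is a neighbourhood of $F$. As $\lambda\to\infty$, by \eqref{FK} and the continuity of the paths, the two integrals tend to the probabilities of meeting $U$. We conclude by shrinking $U$ to $F$.
\end{proof}

The second lemma supplies the density $f$.

\begin{lemma}\label{smooth}
There are $\nu,C,\rho_0>0$ such that the following holds for $\rho\le\rho_0$ and $-1\le\sigma<s\le1$.
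\begin{itemize}
\item[$(i)$] Let $g$ be a bounded Borel function on $\T$, and let $u(y,\sigma)$ be its expected value at time $s$ for the $\MM_\rho$-diffusion started at $(y,\sigma)$. Then $u$ is $C^1$ and
$$|u|+|\nabla u|+|\de_\sigma u|\le C(s-\sigma)^{-\nu}\|g\|_2 .$$
\item[$(ii)$] The $\MM'_\rho$-diffusion started at $(y,\sigma)$ has at time $s$ a density $f$ with $\|f\|_2\le C(s-\sigma)^{-\nu}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the subelliptic estimate of Ole\u{\i}nik and Radkevi\v{c} for smooth operators with nonnegative characteristic form satisfying the rank condition (\cite[Chapter II]{OR}; see also \cite{Ko}). It provides $\eps>0$ such that
\begin{equation}\label{sub}
\|v\|_{H^{\mu+\eps}}\le C_\mu\big(\|\MM_\rho v\|_{H^\mu}+\|v\|_{H^\mu}\big)
\end{equation}
for all $\mu\ge0$ and all smooth $v$ supported in $\T\times[-2,2]$. The estimate is obtained by bounding the commutators of the vector fields one after the other, and then writing the coordinate derivatives as combinations of them. Thus $\eps$ depends only on the length of the commutators used. The constant $C_\mu$ depends on the operator only through this length, bounds for finitely many derivatives of the coefficients, and a lower bound for the largest determinant of $N+1$ such commutators. By $(a)$, $\eps$ and $C_\mu$ can be taken independent of $\rho$.

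$(i)$ Let $g$ be smooth. Then $u$ is smooth, $\MM_\rho u=0$, and the energy inequality bounds its $L^2(\T)$ norm by $C\|g\|_2$ at all times before $s$. Put $d=s-\sigma$. Choose cut-off functions $\zeta_0,\dots,\zeta_l$ of time alone, equal to $1$ near $\sigma$ and supported in $[\sigma-d/2,\sigma+d/2]$, such that $\zeta_{i-1}=1$ on the support of $\zeta_i$ and $|\zeta_i^{(k)}|\le C_kd^{-k}$. As $\MM_\rho(\zeta_iu)=\zeta_i'u$, \eqref{sub} gives
$$\|\zeta_iu\|_{H^{i\eps}}\le C_id^{-C_i}\|\zeta_{i-1}u\|_{H^{(i-1)\eps}} .$$
For $l\eps>(N+3)/2$, Sobolev's embedding proves the estimate. In particular the transition probabilities have densities with $L^2$ norm at most $Cd^{-\nu}$. The case of Borel $g$ then follows by approximation in $L^2$.

$(ii)$ Let $p'$ solve the forward equation of $\MM'_\rho$ with a smooth probability density as datum at time $\sigma$. Let $\bar s=(\sigma+s)/2$, and let $p$ solve the forward equation of $\MM_\rho$ with $p(\bar s)=p'(\bar s)$. By $(i)$, $\|p(s)\|_2\le C(s-\sigma)^{-\nu}$. For $\omega_\rho\le1/2$, property $(b)$ gives the energy inequalities
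\begin{align*}
\frac d{ds}\|p'-p\|_2^2&\le\frac{\omega_\rho^2}2\int_\T|\nabla p'|_{a_\rho}^2+C\|p'-p\|_2^2,\\
\frac d{ds}\|p'\|_2^2&\le-\int_\T|\nabla p'|_{a_\rho}^2+C\|p'\|_2^2 .
\end{align*}
Hence $\|p'(s)-p(s)\|_2\le C\omega_\rho\|p'(\bar s)\|_2$. The finite number
$$M=\sup_{\sigma<s\le1}(s-\sigma)^\nu\|p'(s)\|_2$$
therefore satisfies $M\le C+C2^\nu\omega_\rho M$, so that $M\le2C$ if $\rho_0$ is small. We finish by letting the datum tend to the Dirac mass at $y$.
\end{proof}

We can now test regularity on the paths issuing from $z_0$ itself.

\begin{lemma}\label{point}
The point $z_0\in\de\OO$ is $\LL$-regular if and only if $\PP_{z_0}(\tau_\OO=0)=1$.
\end{lemma}

\begin{proof}
For $0<\alpha<\eps$ the Markov property gives
$$\PP_{z_0}(\tau_\OO>2\eps)\le\EE_{z_0}\big[\mathbf 1_\OO(Z_\alpha)\,\PP_{Z_\alpha}(\tau_\OO>\eps)\big].$$
If \eqref{reg} holds, the right-hand side tends to $0$ with $\alpha$, so $\tau_\OO=0$ almost surely.

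Conversely, let $\PP_{z_0}(\tau_\OO=0)=1$ and fix $\rho=\rho_0$. Let $u_\alpha(y,\sigma)$ be the probability that the $\MM_\rho'$-diffusion started at $(y,\sigma)$ meets
$$\{(y,s):\ |y|\le1,\ \alpha\le s\le\eps,\ \delta_\rho(y,s)\notin\OO\}.$$
Near the origin, $u_\alpha$ is the integral of a bounded Borel function against the density at time $\alpha$. These densities are weakly continuous in the starting point, and bounded in $L^2$ by Lemma \ref{smooth}. So $u_\alpha$ is continuous at the origin. Moreover $u_\alpha(0,0)\to1$ as $\alpha\to0$. By $(c)$ and $(d)$ we deduce that
$$\limsup_{z\to z_0}\PP_z(\tau_\OO>2\rho^2\eps)\le C\eps$$
for all small $\eps$, and this implies \eqref{reg}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

We proceed in three steps.

\begin{itemize}
\item[(1)] \emph{Under the hypotheses of Theorem \ref{general}, $z_0$ is $\LL$-regular if and only if $\sum\pi_k=\infty$.}
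\end{itemize}

By Lemma \ref{exit} we may assume $b=b_0$. Let $s_k=1/k!$, and let $E_k$ be the event that $Z_s\notin\OO$ for some $s\in[s_{k+1},s_k]$. Thus $\pi_k=\PP^0_{z_0}(E_k)$. By Lemma \ref{point}, $z_0$ is regular exactly when $\PP_{z_0}$-almost surely infinitely many $E_k$ occur. In what follows $k$ is large, and the constants do not depend on it.

We rescale with $\rho=\rho_k:=k\sqrt{s_k}$, and set
$$F_k=\Big\{(y,s):\ |y|\le1,\ \ \frac1{k^2(k+1)}\le s\le\frac1{k^2},\ \ \delta_{\rho}(y,s)\notin\OO\Big\}.$$
Let $U_k$ and $U_k'$ be the probabilities of meeting $F_k$ for $\MM_\rho$ and $\MM_\rho'$, as functions of the starting point. By $(c)$, a diffusion started in $\{|y|\le1/2,\ s\ge0\}$ leaves the unit ball before time $k^{-2}$ with probability $O(k^{-2})$. Hence, by $(d)$,
$$U_k(0,0)=\pi_k+O(k^{-2}).$$
By the Markov property at time $k^{-4}$ and Lemma \ref{smooth}$(i)$, $U_k$ has Lipschitz constant at most $Ck^{4\nu}$ on $\T\times[0,k^{-4}/2]$.

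Fix an integer $J\ge8\nu+4$ and let $\sigma_k=s_{k+J}/\rho_k^2$, which is comparable to $k^{-J-2}$. Given $|y|\le k^{-J/2}$, let $f$ be the density at time $2\sigma_k$ of the $\MM_\rho'$-diffusion started at $(y,\sigma_k)$. By Lemma \ref{smooth}$(ii)$ and $(c)$,
$$\|f\|_2\le Ck^{(J+2)\nu},\qquad\int_\T|\tilde y|\,f(\tilde y)\,d\tilde y\le Ck^{-J/2}.$$
If both diffusions start from $f$ at time $2\sigma_k$, their probabilities of meeting $F_k$ are therefore
$$h=\int_\T f\,U_k(\cdot,2\sigma_k)=\pi_k+O(k^{-2}),\qquad h'=U_k'(y,\sigma_k).$$

We now use \eqref{loglog}, which gives $\omega_{\rho_k}\le C/\log k$. So Lemma \ref{key} applies with $n=c\log k$, for a small $c>0$, and it also applies with $a_\rho$ and $a'_\rho$ interchanged. With this $n$ the factor $(Cn\|f\|_2^2)^{1/n}$ is bounded, and
$$\lambda^{1-2/n}\le k^{4/n}(\lambda+k^{-2})\le C(\lambda+k^{-2})\qquad\forall\,\lambda\ge0.$$
Consequently
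\begin{equation}\label{hh}
h'\le C(h+k^{-2}),\qquad h\le C(h'+k^{-2}).
\end{equation}

Let $G_k$ be the event that $\delta_{\rho_k}^{-1}Z_{s_{k+J}}=(y,\sigma_k)$ with $|y|\le k^{-J/2}$. By $(c)$ and $(d)$, its complement has probability at most $C\sigma_kk^J\le Ck^{-2}$. Let $\mathcal F_s$ be the filtration of $Z$. By \eqref{hh}, $(d)$ and the Markov property,
\begin{equation}\label{cond}
c\,\pi_k-Ck^{-2}\le\PP_{z_0}(E_k\mid\mathcal F_{s_{k+J}})\le C(\pi_k+k^{-2})\qquad\text{on }G_k .
\end{equation}

If $\sum\pi_k<\infty$, then $\sum\PP_{z_0}(E_k)<\infty$. Almost surely only finitely many $E_k$ occur, and $z_0$ is not regular.

If $\sum\pi_k=\infty$, the series diverges along some residue class $\mathcal K$ modulo $J$. The event $G_k$, and all the $E_l,G_l$ with $l\ge k+J$, belong to $\mathcal F_{s_{k+J}}$. Applying \eqref{cond} repeatedly, starting from the smallest index, we get
$$\PP_{z_0}\Big(\bigcap_{k\in\mathcal K,\ k_1\le k\le k_2}(G_k\smallsetminus E_k)\Big)\le\exp\Big(-\sum_{k\in\mathcal K,\ k_1\le k\le k_2}(c\,\pi_k-Ck^{-2})\Big).$$
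For every large $k_1$ this tends to $0$ as $k_2\to\infty$. Since almost surely all but finitely many $G_k$ occur, infinitely many $E_k$ must occur. Thus $z_0$ is regular.

\begin{itemize}
\item[(2)] \emph{Theorem \ref{general} and Theorem \ref{main}$(i)$ hold.}
\end{itemize}

Step (1) applies both to $\LL$ and to $\LL_0-\de_t$, with the same series. This is Theorem \ref{general}. Together with Proposition \ref{auto}, it gives both assertions of Theorem \ref{main}$(i)$.

\begin{itemize}
\item[(3)] \emph{If $\omega$ violates \eqref{loglog}, both implications fail.}
\end{itemize}

The construction is a variant of Petrovski\u{\i}'s example \cite{P}, with a space variable acting as a clock. We may assume $\omega\le1/2$. Let $x_0=0\in\R^2$ and
$$\LL_0=\de_{x_1}^2+(1+x_1)\de_{x_2},\qquad \LL^\alpha=\alpha(|t-t_0|)\,\de_{x_1}^2+(1+x_1)\de_{x_2}-\de_t,$$
where $\alpha$ is one of $1-\omega$, $1$, $1+\omega$. Hypotheses (H1)--(H3) hold, so Lemma \ref{point} is available. The diffusion started at $z_0$ has space components
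$$\Big(W_s,\ s+\int_0^sW_{s'}\,ds'\Big),$$
where $W$ is a centred Gaussian process with independent increments and variance $2\int_0^s\alpha$. Let $r_k=e^{-k^2}$. For numbers $\lambda_k\ge0$ to be chosen, we put
$$\Omega=\big(\,]-\tfrac12,\tfrac12[\,\times\,]0,1[\,\big)\smallsetminus\bigcup_{k\ge1}\{x:\ x_2=r_k,\ x_1\ge\lambda_k\sqrt{2r_k}\}.$$

Almost surely $W$ is H\"older continuous with exponent $2/5$. So the second component is initially increasing, and it crosses the level $r_k$ at a time $r_k+O(r_k^{7/5})$. At that time $W$ equals $W_{r_k}+O(r_k^{14/25})$. Moreover $W_{r_{k+1}}=O(k\sqrt{r_{k+1}})$ almost surely, by the Borel--Cantelli lemma. The value of $W$ at the crossing is thus $\sqrt{2r_k}\,(\gamma_k+o(k^{-2}))$, where
$$\gamma_k=\frac{W_{r_k}-W_{r_{k+1}}}{\sqrt{2r_k}} .$$
The $\gamma_k$ are independent centred Gaussian variables, with variances
$$v_k(\alpha)=\frac1{r_k}\int_{r_{k+1}}^{r_k}\alpha\ \in\big[\tfrac14,\tfrac32\big].$$
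In particular $\sum\PP(|\gamma_k-\lambda_k|\le k^{-2})<\infty$. Let $\Psi(\mu)$ be the probability that a standard Gaussian variable exceeds $\mu$. Lemma \ref{point} and the two Borel--Cantelli lemmas give
\begin{equation}\label{test}
z_0\text{ is $\LL^\alpha$-regular for }\Omega\times]0,T[\iff\sum_k\Psi\big(\lambda_k/\sqrt{v_k(\alpha)}\,\big)=\infty .
\end{equation}

Let $(\alpha_-,\alpha_+)$ be either $(1,1+\omega)$ or $(1-\omega,1)$. Then
$$\frac{v_k(\alpha_-)}{v_k(\alpha_+)}\le1-\eps_k,\qquad\eps_k:=\frac{\omega(r_{k+1})}3,$$
and $\eps_k$ is nonincreasing. For $r_{k+2}<r\le r_{k+1}$ we have $\omega(r)\log\log(1/r)\le6\eps_k\log(k+2)$, so the sequence $\eps_k\log k$ is unbounded. Choose $0=k_0<k_1<\dots$ with $k_j\ge2k_{j-1}$ and $\eps_{k_j}\log k_j\ge2j$. Define $\mu_j$ and $\lambda_k$ by
$$\Psi(\mu_j)=\frac{2^{-j}}{k_j},\qquad\lambda_k=\mu_j\sqrt{v_k(\alpha_-)}\quad\text{for }k_{j-1}<k\le k_j .$$
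For $\alpha_-$ the series in \eqref{test} is at most $\sum2^{-j}$. On the other hand, $e^{\mu^2/2}\Psi(\mu)$ is decreasing, and $\mu_j^2\ge\log k_j$ for large $j$. So, for $\alpha_+$ and large $j$, the terms with $k_{j-1}<k\le k_j$ add up to at least
$$\frac{k_j}2\,\Psi\big(\mu_j\sqrt{1-\eps_{k_j}}\,\big)\ge\frac{k_j}2\exp\Big(\frac{\eps_{k_j}\mu_j^2}2\Big)\Psi(\mu_j)\ge\frac{e^j2^{-j}}2\ge\frac12 .$$
Hence $z_0$ is regular for $\alpha_+$ and not regular for $\alpha_-$.

By Proposition \ref{auto}, regularity for $\alpha=1$ means that $x_0$ is $\LL_0$-regular for $\Omega$. The first choice of $(\alpha_-,\alpha_+)$ thus makes $z_0$ regular for $\LL^{1+\omega}$ while $x_0$ is not regular. The second makes $x_0$ regular while $z_0$ is not regular for $\LL^{1-\omega}$. This proves Theorem \ref{main}$(ii)$. \qed

\medskip
The condition on the drift in (H3) cannot be dropped either, even for polynomial coefficients. Take $x_0=0$ and
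$$\LL_0=\de_{x_1}^2+x_1^4\de_{x_2},\qquad\LL=\LL_0+(t-t_0)\de_{x_2}-\de_t .$$
The substitution $x_2\mapsto x_2+(t-t_0)^2/2$ turns $\LL$ into $\LL_0-\de_t$, so Lemma \ref{point} applies to both operators. For small $s>0$, the second component of the diffusion is $\int_0^sW^4>0$ for $\LL_0$, and $\int_0^sW^4-s^2/2<0$ for $\LL$. One implication therefore fails for the upper half-disc, and the other for the lower half-disc.

\section{An application to Ornstein--Uhlenbeck operators with variable coefficients}

In $\R^{N+1}$ we take the operator
$$L=\dive(A(x,t)\nabla)+\langle Bx+d(x,t),\nabla\rangle-\de_t,\qquad
A(x,t)=\begin{bmatrix}\mathsf a(x,t)&0\\0&0\end{bmatrix}.$$
Here $\mathsf a$ is a symmetric positive definite $p_0\times p_0$ matrix, $1\le p_0\le N$, and only the first $p_0$ components of $d$ may be nonzero. Both have the regularity required in (H1). The matrix $B$ is constant, and we assume Kalman's condition
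$$\operatorname{rank}\,[A(z_0),BA(z_0),\dots,B^{N-1}A(z_0)]=N .$$
Our only quantitative assumption in time concerns the single point $x_0$:
\begin{equation}\label{ou}
\mathsf a(x_0,t)-\mathsf a(x_0,t_0)=O\Big(1\big/\log\log\tfrac1{|t-t_0|}\Big)\qquad\text{as }t\to t_0 .
\end{equation}

We compare $L$ with the degenerate Ornstein--Uhlenbeck operator
$$L_0=\dive(A(z_0)\nabla)+\langle Bx,\nabla\rangle .$$
The columns of $B^kA(z_0)$ are, up to sign, iterated commutators of the fields in (H2), so Kalman's condition gives (H2). Since $\mathsf a(z_0)$ is positive definite and $\mathsf a$ is locally Lipschitz continuous in $x$, \eqref{ou} gives (H3) and \eqref{loglog}.

Let $\Gamma$ be the fundamental solution of $L_0-\de_t$. For a compact set $F$, let $\operatorname{cap}(F)$ be the supremum of the masses of the nonnegative measures on $F$ whose $\Gamma$-potential is at most $1$. Garofalo's theorem \cite{G} states that a boundary point $z_0$ of a bounded open set $\OO$ is $(L_0-\de_t)$-regular if and only if
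\begin{equation}\label{wiener}
\sum_{j\ge j_0}2^j\operatorname{cap}\Big(\{z\notin\OO:\ 2^j\le\Gamma(z_0,z)\le2^{j+1}\}\cup\{z_0\}\Big)=\infty,
\end{equation}
where $j_0$ is any large integer. Combining this with Theorems \ref{main} and \ref{general}, we obtain the following criterion.

\medskip
\emph{Let $L$ be as above and let \eqref{ou} hold. A boundary point $z_0$ of a bounded open set $\OO$ is $L$-regular if and only if \eqref{wiener} holds. If $\OO=\Omega\times]0,T[$ and $z_0\in\de\Omega\times]0,T[$, this happens if and only if $x_0$ is $L_0$-regular for $\Omega$.}
\medskip

Condition \eqref{ou} is optimal within this class. Indeed, after the translation $x_1\mapsto x_1+1$, the operators $\LL^\alpha$ of Section 4 are of the above form.

\end{document}
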